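\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{cite,bbm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def \E{\operatorname{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{A Short Proof of the Unified Coding Theorem\\ for Network Information Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the unified coding theorem of Lee and Chung for acyclic discrete memoryless networks. The proof allows any number of nodes, arbitrary superposition and sharing of indices among codebooks, simultaneous nonunique decoding, and simultaneous compression. Following a technique of Yassaee, Aref, and Gohari, we let each node draw its indices with likelihood weights, and we bound the probability of success by Jensen's inequality. The weights are chosen so that averaging over unused codewords amounts to taking a marginal. This one identity produces both the decoding and the compression inequalities, and no covering, packing, or Markov lemma is needed. We also make explicit a nondegeneracy condition that the original proof uses tacitly, and we show that the theorem is false without it.
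\end{abstract}

\section{Introduction}

Most inner bounds in network information theory are built from a few operations on random codebooks \cite{ElGamalKim}. Lee and Chung \cite{LeeChung} collected these operations into a single theorem for acyclic discrete memoryless networks (ADMNs). Its special cases include the Gelfand--Pinsker, Marton, Han--Kobayashi, Wyner--Ziv, and Berger--Tung bounds, as well as hybrid coding and noisy network coding.

The theorem is short to state, but its proof is involved. A node inspects many codewords before it selects one, so later channel outputs depend on codewords that were never selected. This dependence, already present in hybrid coding \cite{MineroLimKim}, prevents a direct use of the packing lemma. The proof in \cite{LeeChung} works with four error events and three typicality parameters per node. The events are handled, respectively, by the conditional typicality lemma, by an auxiliary run of the network in which competing indices are forbidden, by a second-moment covering argument in the manner of \cite{ElGamalMeulen}, and by a modified Markov lemma.

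Several methods avoid typicality decoding or encoding. The likelihood encoder of Song, Cuff, and Poor \cite{SongCuffPoor} treats source coding problems through soft covering. Yassaee, Aref, and Gohari \cite{YassaeeArefGohari} randomized both the encoders and the decoders and bounded the probability of success by Jensen's inequality. They did so separately for seven single-hop problems, including Marton coding and joint source--channel coding over a multiple access channel. For general acyclic networks, Liu and Li \cite{LiuLi} proved a one-shot theorem from the generalized Poisson matching lemma \cite{LiAnantharam} and a further refinement lemma. Their theorem has one auxiliary variable per node and prescribed decoding orders, and its conditions differ in form from those of \cite{LeeChung}. We know of no derivation of the theorem of \cite{LeeChung} from it. Table~\ref{table:comparison} summarizes the closest approaches.

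\begin{table}[h]
\caption{Scope and tools of the closest approaches}
\label{table:comparison}
\begin{center}
\begin{tabular}{|l||c|c|p{62mm}|}
\hline
 & General ADMN & Conditions of \cite{LeeChung} & Tools besides the law of large numbers\\ \hline\hline
Lee and Chung \cite{LeeChung} & \checkmark & \checkmark & Typicality lemmas, auxiliary run, second-moment covering, modified Markov lemma\\ \hline
Yassaee et al. \cite{YassaeeArefGohari} & & & Jensen's inequality, one calculation per problem\\ \hline
Liu and Li \cite{LiuLi} & \checkmark & & Generalized Poisson matching lemma, exponential process refinement lemma\\ \hline
This paper & \checkmark & \checkmark & Jensen's inequality, one marginalization\\ \hline
\end{tabular}
\end{center}
\end{table}

In this paper, we prove the theorem of Lee and Chung by one calculation for the whole network. It has three steps:
\begin{itemize}
\item We write down the probability of one prescribed successful run. It is at least the ideal i.i.d.\ probability divided by two normalizing factors per node.
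\item We replace all these factors by their means, using Jensen's inequality once.
\item We bound each mean by taking marginals. The rate inequalities of the theorem then say that the bounds tend to one.
\end{itemize}
The random selection rules and the use of Jensen's inequality on a product of reciprocals are due to \cite{YassaeeArefGohari}. The codebook ensemble, and the sorting of candidates by the indices they share with the true one, are taken from \cite{LeeChung}; see also \cite{Ding}, where such ensembles are viewed as Bayesian networks. Our contribution is a family of weights that is preserved under averaging for every superposition structure (Lemma~\ref{lemma:marginal}), together with the observation that the calculation then extends to nonunique decoding and to relays that act on their own estimates.

Section~\ref{sec:framework} recalls the network model. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:degenerate}, which the proof does not use, explains why a degenerate choice of parameters has to be excluded, and Section~\ref{sec:conclusion} concludes.

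\subsection{Notation}
We keep the symbols of \cite{LeeChung}. Thus $[i:j]=\{i,\ldots,j\}$, $S[j]=\{i\in S:i<j\}$, $u_S=(u_j:j\in S)$, and $y^k=y_{[1:k]}$. For a family of sets, the same subscripts and superscripts indicate unions, as in $\Gamma_S=\bigcup_{j\in S}\Gamma_j$ and $W^k=W_1\cup\cdots\cup W_k$. Alphabets are finite and logarithms are binary. Bold letters are sequences of length $n$, and a pmf with bold arguments is the corresponding $n$-fold product. A pmf conditioned on an event of probability zero is chosen arbitrarily. The typical set $\mathcal{T}_\epsilon^{(n)}$ of a pmf $p$ consists of the sequences in which the relative frequency of each symbol $z$ is within $\epsilon p(z)$ of $p(z)$.

\section{Unified Framework}\label{sec:framework}
An $N$-node ADMN is given by conditional pmfs $p(y_k|y^{k-1},x^{k-1})$, $k\in[1:N]$. The nodes act in the order $1,\ldots,N$. Node $k$ receives $\bY_k$, drawn from $p(\by_k|\by^{k-1},\bx^{k-1})$, and sends a function $\bX_k$ of $\bY_k$. A code of length $n$ is a choice of these $N$ functions. We write $\bX=\bX^N$ and $\bY=\bY^N$.

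The task of the network is described by a target pmf $p^*(x^N,y^N)$. We call $p^*$ \emph{achievable} if one sequence of codes satisfies
\begin{align*}
\lim_{n\to\infty}P\big((\bX,\bY)\notin\mathcal{T}_\epsilon^{(n)}\big)=0\quad\text{for every }\epsilon>0,
\end{align*}
where typicality refers to $p^*$. Messages, sources, states, and cost and distortion constraints can all be expressed in this form \cite[Section II]{LeeChung}.

\section{Unified Coding Theorem}\label{sec:main}
Let us first describe the roles of the coding parameters.
\begin{itemize}
\item Codebooks: There are $\mu$ indices, of rates $r_1,\ldots,r_\mu\geq0$, and $\nu$ codebooks, with alphabets $\mathcal{U}_1,\ldots,\mathcal{U}_\nu$. Codebook $j$ is addressed by the indices in $\Gamma_j\subseteq[1:\mu]$ and is superimposed on the codebooks in $A_j\subseteq[1:\nu]$.
\item Nodes: Node $k$ decodes the codebooks in $D_k\subseteq W^{k-1}$ uniquely and those in $B_k\subseteq W^{k-1}\setminus D_k$ nonuniquely. It compresses with the codebooks in $W_k\subseteq[1:\nu]\setminus W^{k-1}$ according to a pmf $p(u_{W_k}|u_{D_k},y_k)$, and it forms its output with a function $x_k(u_{D_k},u_{W_k},y_k)$.
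\end{itemize}
The indices that node $k$ decodes uniquely, decodes nonuniquely, and selects are, respectively,
\begin{align*}
\bar D_k=\Gamma_{D_k},\qquad \bar B_k=\Gamma_{B_k}\setminus\bar D_k,\qquad \bar W_k=\Gamma_{W_k}\setminus\bar D_k.
\end{align*}
As in \cite{LeeChung}, $\Omega$ is the set of parameter choices $\omega$ for which
\begin{enumerate}
\item[A-1] the sets $\bar W_1,\ldots,\bar W_N$ are disjoint,
\item[A-2] $j'\in A_j$ implies $j'<j$ and $\Gamma_{j'}\subseteq\Gamma_j$,
\item[A-3] $A_{D_k}\subseteq D_k$, $A_{B_k}\subseteq D_k\cup B_k$, and $A_{W_k}\subseteq D_k\cup W_k$,
\end{enumerate}
and $p^*$ is the $(x^N,y^N)$-marginal of
\begin{align}
\prod_{k=1}^N p(y_k|y^{k-1},x^{k-1})\,p(u_{W_k}|u_{D_k},y_k)\,\mathbbm{1}_{x_k=x_k(u_{D_k},u_{W_k},y_k)}. \label{eqn:joint}
\end{align}
From now on, $p$ and all information quantities refer to (\ref{eqn:joint}). To index sets $\bar S_k\subseteq\bar D_k\cup\bar B_k$ and $\bar T_k\subseteq\bar W_k$ we attach the sets of codebooks
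\begin{align*}
S_k&=\{j\in D_k\cup B_k:\Gamma_j\cap\bar S_k\neq\emptyset\},\qquad S_k^c=(D_k\cup B_k)\setminus S_k,\\
T_k&=\{j\in W_k:\Gamma_j\subseteq\bar D_k\cup\bar T_k\}.
\end{align*}

\begin{theorem}[Lee and Chung {\cite[Theorem 1]{LeeChung}}]\label{thm:main}
Let $\omega\in\Omega$. Suppose that, for each $k\in[1:N]$,
\begin{align}
\sum_{i\in\bar S_k}r_i&<\sum_{j\in S_k}I(U_j;U_{S_k[j]\cup S_k^c},Y_k|U_{A_j}) \label{eqn:dec}
\end{align}
for every $\bar S_k\subseteq\bar D_k\cup\bar B_k$ that meets $\bar D_k$, and
\begin{align}
\sum_{i\in\bar T_k}r_i&>\sum_{j\in T_k}I(U_j;U_{T_k[j]\cup D_k},Y_k|U_{A_j}) \label{eqn:comp}
\end{align}
for every nonempty $\bar T_k\subseteq\bar W_k$, the right-hand side of (\ref{eqn:comp}) being zero for $\bar T_k=\emptyset$. Then $p^*$ is achievable.
\end{theorem}

\begin{remark}
The clause on $\bar T_k=\emptyset$ holds automatically if every codebook in $W_k$ has an index in $\bar W_k$, since the sum is then empty. This property is not listed in \cite{LeeChung}, but the proof there takes it for granted. We show in Section~\ref{sec:degenerate} that the statement is false without the clause, and that the clause excludes only parameters for which the compression step of \cite{LeeChung} fails.
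\end{remark}

\begin{IEEEproof}
Since $\Gamma_{W_k}\subseteq\bar W_k\cup\Gamma_{W^{k-1}}$, induction gives $\Gamma_{W^N}=\bar W^N$. After discarding unused codebooks and indices, we may therefore assume that the sets $W_k$ partition $[1:\nu]$ and the sets $\bar W_k$ partition $[1:\mu]$.

Call a set $J$ of codebooks \emph{closed} if $A_J\subseteq J$. By A-3, the sets $D_k$, $D_k\cup B_k$, and $D_k\cup W_k$ are closed. By A-2, if $F$ is closed, so is $\{j\in F:\Gamma_j\subseteq K\}$ for any $K\subseteq[1:\mu]$. In particular, $S_k^c$ and $D_k\cup T_k$ are closed.

\subsubsection{Codebook generation}
Let $M(K)=\prod_{i\in K}\lceil2^{nr_i}\rceil$, and let $l=(l_1,\ldots,l_\mu)$ range over the $M=M([1:\mu])$ vectors with $l_i\in[1:\lceil2^{nr_i}\rceil]$. Codebook $j$ has one entry for each value of $l_{\Gamma_j}$, which we denote by $\bU_j(l)$. For $j=1,\ldots,\nu$ in turn, draw these entries conditionally independently, with $\bU_j(l)$ drawn from $p(\bu_j|\bu_{A_j})$ at $\bu_{A_j}=\bU_{A_j}(l)$. This is well defined by A-2. Put
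\begin{align*}
q_J(\bu)=\prod_{j\in J}p(\bu_j|\bu_{A_j}),\qquad J\subseteq[1:\nu].
\end{align*}
For each fixed $l$, the tuple $\bU(l)=(\bU_1(l),\ldots,\bU_\nu(l))$ then has pmf $q_{[1:\nu]}=\prod_kq_{W_k}$.

\subsubsection{Operation at node $k$}
For closed $J$, define the weight
\begin{align}
w_J(\bu,\by_k)=\frac{p(\bu_J,\by_k)}{q_J(\bu)}. \label{eqn:weight}
\end{align}
As $J$ is closed, the numerator vanishes whenever the denominator does, and we set $0/0=0$. The weight involves only $\bu_J$, so $w_J(\bU(l),\by_k)$ involves only the indices $l_{\Gamma_J}$. On receiving $\by_k$, node $k$ proceeds as follows.
\begin{itemize}
\item Decoding: It draws $l'_{\bar D_k\cup\bar B_k}$ with probability proportional to $w_{D_k\cup B_k}(\bU(l'),\by_k)$ and keeps only $l'_{\bar D_k}$.
\item Compression: With $l'_{\bar D_k}$ held fixed, it draws $l'_{\bar W_k}$ with probability proportional to $w_{D_k\cup W_k}(\bU(l'),\by_k)$.
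\item Mapping: It applies the function $x_k$ symbol by symbol to $(\bU_{D_k}(l'),\bU_{W_k}(l'),\by_k)$.
\end{itemize}
A draw in which all weights vanish is made uniformly.

\subsubsection{Error analysis}
We need one fact about the codebooks, whose short proof ends this section.

\begin{lemma}\label{lemma:marginal}
Let $F$ be closed, let $l,l'$ be index vectors, and let $J=\{j\in F:l'_{\Gamma_j}=l_{\Gamma_j}\}$. If $p(\bu,\by)>0$, then
\begin{align*}
\E\big[w_F(\bU(l'),\by_k)\,\big|\,\bU(l)=\bu\big]=w_J(\bu,\by_k).
\end{align*}
\end{lemma}

\emph{The probability of one run.} Fix $l$ and $(\bu,\by)$ with $p(\bu,\by)>0$, and let $\bx$ be obtained from $(\bu,\by)$ by the functions $x_k$. Let $\mathcal{G}(l,\bu,\by)$ be the event that $\bU(l)=\bu$ and that every node $k$ receives $\by_k$, decodes $l_{\bar D_k}$, and selects $l_{\bar W_k}$. A node that does so sends $\bx_k$. Define the following functions of the codebooks, which are positive when $\bU(l)=\bu$:
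\begin{align*}
\alpha_k&=1+\sum_{l'_{\bar D_k\cup\bar B_k}:\ l'_{\bar D_k}\neq l_{\bar D_k}}\frac{w_{D_k\cup B_k}(\bU(l'),\by_k)}{w_{D_k\cup B_k}(\bu,\by_k)},\\
\beta_k&=\frac{1}{M(\bar W_k)}\sum_{l'_{\bar D_k\cup\bar W_k}:\ l'_{\bar D_k}=l_{\bar D_k}}\frac{w_{D_k\cup W_k}(\bU(l'),\by_k)}{w_{D_k}(\bu,\by_k)}.
\end{align*}
Condition on codebooks with $\bU(l)=\bu$, and suppose that nodes $1,\ldots,k-1$ have acted as prescribed. Node $k$ receives $\by_k$ with probability $p(\by_k|\by^{k-1},\bx^{k-1})$. It then decodes $l_{\bar D_k}$ with probability at least $1/\alpha_k$, because the candidates with $l'_{\bar D_k}=l_{\bar D_k}$ have total weight at least $w_{D_k\cup B_k}(\bu,\by_k)$. It then selects $l_{\bar W_k}$ with probability
\begin{align*}
\frac{w_{D_k\cup W_k}(\bu,\by_k)}{M(\bar W_k)\,w_{D_k}(\bu,\by_k)\,\beta_k}
=\frac{p(\bu_{W_k}|\bu_{D_k},\by_k)}{M(\bar W_k)\,q_{W_k}(\bu)\,\beta_k}.
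\end{align*}
Multiply over $k$ and average over the codebooks. The factors $q_{W_k}(\bu)$ cancel against $P(\bU(l)=\bu)$, and (\ref{eqn:joint}) gives
\begin{align}
P(\mathcal{G}(l,\bu,\by))\geq\frac{p(\bu,\by)}{M}\,\E\Big[\prod_{k=1}^N\frac{1}{\alpha_k\beta_k}\,\Big|\,\bU(l)=\bu\Big]. \label{eqn:run}
\end{align}

\emph{Averaging.} Sort the terms of the sum in $\alpha_k$ by the set $\bar S_k$ of coordinates where $l'$ differs from $l$. Each class has at most $M(\bar S_k)$ terms, and Lemma~\ref{lemma:marginal} applies to them with $J=S_k^c$. Sort the terms of $\beta_k$ by the set $\bar T_k$ of coordinates in $\bar W_k$ where $l'$ agrees with $l$. Each class has at most $M(\bar W_k)/M(\bar T_k)$ terms, and Lemma~\ref{lemma:marginal} applies with $J=D_k\cup T_k$. Hence
\begin{align}
\E[\alpha_k|\bU(l)=\bu]&\leq a_k\triangleq1+\sum_{\bar S_k:\ \bar S_k\cap\bar D_k\neq\emptyset}M(\bar S_k)\,\frac{w_{S_k^c}(\bu,\by_k)}{w_{D_k\cup B_k}(\bu,\by_k)}, \label{eqn:a}\\
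\E[\beta_k|\bU(l)=\bu]&\leq b_k\triangleq\sum_{\bar T_k\subseteq\bar W_k}\frac{1}{M(\bar T_k)}\,\frac{w_{D_k\cup T_k}(\bu,\by_k)}{w_{D_k}(\bu,\by_k)}. \label{eqn:b}
\end{align}
The function $1/(t_1\cdots t_{2N})=\exp(-\sum_i\ln t_i)$ of positive arguments is convex and decreasing in each argument. By Jensen's inequality, the expectation in (\ref{eqn:run}) is thus at least $\prod_k(a_kb_k)^{-1}$, which does not depend on $l$. The events $\mathcal{G}(l,\bu,\by)$ are disjoint, because the selected indices determine $l$. Summing their probabilities, we obtain for every set $\mathcal{A}$
\begin{align}
P\big((\bX,\bY)\in\mathcal{A}\big)\geq\E_p\Big[\mathbbm{1}_{(\bx,\by)\in\mathcal{A}}\prod_{k=1}^N\frac{1}{a_kb_k}\Big], \label{eqn:finite}
\end{align}
where $\E_p$ is the average over $(\bu,\bx,\by)$ drawn i.i.d.\ from (\ref{eqn:joint}).

\emph{The limit.} Let $J\subseteq F$ be closed and put $V=F\setminus J$. The chain rule gives
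\begin{align}
\frac{w_F(\bu,\by_k)}{w_J(\bu,\by_k)}=\prod_{j\in V}\frac{p(\bu_j|\bu_{V[j]\cup J},\by_k)}{p(\bu_j|\bu_{A_j})}. \label{eqn:ratio}
\end{align}
Here $A_j\subseteq V[j]\cup J$, by A-2 and the closedness of $F$. Under the i.i.d.\ law, the law of large numbers therefore yields
\begin{align*}
\frac1n\log\frac{w_F(\bu,\by_k)}{w_J(\bu,\by_k)}\to\sum_{j\in V}I(U_j;U_{V[j]\cup J},Y_k|U_{A_j})\quad\text{in probability}.
\end{align*}
For $(V,J)=(S_k,S_k^c)$ the limit is the right-hand side of (\ref{eqn:dec}), so every term of the sum in (\ref{eqn:a}) tends to zero in probability. For $(V,J)=(T_k,D_k)$ it is the right-hand side of (\ref{eqn:comp}), so the same holds for every term of (\ref{eqn:b}) with $\bar T_k\neq\emptyset$. The term with $\bar T_k=\emptyset$ equals one, since its mutual informations vanish and hence each factor in (\ref{eqn:ratio}) is one. Thus $a_k$ and $b_k$ are at least one and tend to one in probability.

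Take $\mathcal{A}=\mathcal{T}_{\epsilon_n}^{(n)}$ with $\epsilon_n=n^{-1/3}$. Its probability under the i.i.d.\ law tends to one by Chebyshev's inequality, so the right-hand side of (\ref{eqn:finite}) tends to one. Finally, realize the draws of the nodes by random seeds independent of the network. For each $n$, some value of the codebooks and seeds does at least as well as the average, and this value defines a deterministic code. These codes achieve $p^*$, because $\mathcal{T}_{\epsilon_n}^{(n)}\subseteq\mathcal{T}_{\epsilon}^{(n)}$ for every $\epsilon>0$ and all large $n$.
\end{IEEEproof}

\begin{remark}
The channel outputs still depend on the unselected codewords. In (\ref{eqn:run}), however, $\by$ is a constant, and all of this dependence is carried by the factors $\alpha_k$ and $\beta_k$. Jensen's inequality uses only their individual means, so their joint distribution never has to be studied.
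\end{remark}

The bound (\ref{eqn:finite}) holds at every blocklength and for every $\mathcal{A}$. This gives the following stronger conclusion for the random code.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the law of $(\bX,\bY)$, averaged over the codebooks, is within total variation distance $\delta_n=1-\E_p[\prod_k(a_kb_k)^{-1}]$ of $p^*(\bx,\by)$, and $\delta_n\to0$.
\end{corollary}
\begin{IEEEproof}
Since $a_kb_k\geq1$, (\ref{eqn:finite}) shows that $p^*(\mathcal{A})-P((\bX,\bY)\in\mathcal{A})\leq\delta_n$ for every $\mathcal{A}$. The limit follows from bounded convergence.
\end{IEEEproof}

\begin{example}[Two nodes]
Let $N=2$, $\mu=\nu=1$, and $W_1=D_2=\Gamma_1=\{1\}$, with all other sets empty. Then $a_1=b_2=1$ and
\begin{align*}
b_1=1+\frac{p(\bu|\by_1)}{M\,p(\bu)},\qquad a_2=1+\frac{M\,p(\bu)}{p(\bu|\by_2)}.
\end{align*}
These tend to one when $I(U_1;Y_1)<r_1<I(U_1;Y_2)$. In this case, (\ref{eqn:finite}) has the form of the one-shot Gelfand--Pinsker bound in \cite{YassaeeArefGohari}.
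\end{example}

\subsubsection*{Proof of Lemma~\ref{lemma:marginal}}
The set $J$ is closed by A-2. For $j\in J$, $\bU_j(l')$ is the entry $\bU_j(l)$, and for $j\in F\setminus J$ it is a different entry of codebook $j$. The entries of $\bU(l)$ and $\bU_F(l')$ together include every entry on which one of them is superimposed. Their joint pmf is therefore the product of the conditional pmfs that generated them. Given $\bU(l)=\bu$, it follows that $\bU_F(l')$ has pmf $q_{F\setminus J}(\bv)$ on the tuples $\bv=\bv_F$ with $\bv_J=\bu_J$. Summing over these tuples,
\begin{align*}
\sum_{\bv}q_{F\setminus J}(\bv)\,w_F(\bv,\by_k)=\sum_{\bv}\frac{p(\bv_F,\by_k)}{q_J(\bu)}=\frac{p(\bu_J,\by_k)}{q_J(\bu)}=w_J(\bu,\by_k),
\end{align*}
as claimed. \hfill$\blacksquare$

\section{Codebooks Without New Indices}\label{sec:degenerate}
In this section, we discuss the clause on $\bar T_k=\emptyset$ in Theorem~\ref{thm:main}. It concerns the set
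\begin{align*}
T_k^0=\{j\in W_k:\Gamma_j\subseteq\bar D_k\}
\end{align*}
of compression codebooks in which node $k$ has no choice left after decoding.

If $\nu=\mu$ and $\Gamma_j=\{j\}\cup A_j$, then $\bar D_k=D_k$ and $T_k^0$ is empty. This covers \cite[Corollary 1]{LeeChung} and all results derived from it. The set is also empty in the noisy network coding example of \cite{LeeChung}. In the general proof, the covering analysis in \cite[Appendix B]{LeeChung} uses the identity $p_\emptyset=p_{\bar W_k}^2$. That is, it treats two candidates that differ in every index of $\bar W_k$ as conditionally independent. This presumes $T_k^0=\emptyset$, since all candidates share their codewords in $T_k^0$. Conditions A-1 to A-3 do not force $T_k^0$ to be empty, as the next example shows.

\begin{example}[The clause cannot be dropped]
Let $N=3$, let $Y_1$ and $X_2$ be constant, and let $X_1$ and $X_3$ be binary. Let $Y_2=(X_1,Z)$ and $Y_3=X_1$, where $Z$ is a fair bit independent of $X_1$. Choose $\mu=1$, $\nu=2$,
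\begin{align*}
\Gamma_1=\Gamma_2=\{1\},\qquad W_1=D_2=\{1\},\qquad W_2=\{2\},\qquad D_3=\{1,2\},
\end{align*}
and all other sets empty. Let $U_1=X_1$ be a fair bit, let $U_2=Z$ and $X_3=U_2$, and let $p^*$ be the induced pmf. Then A-1 to A-3 hold. Because $\bar W_2=\emptyset$, the only strict inequalities in Theorem~\ref{thm:main} are
\begin{align*}
r_1>I(U_1;Y_1)=0,\qquad r_1<I(U_1;Y_2)=1,\qquad r_1<I(U_1;Y_3)+I(U_2;U_1,Y_3)=1,
\end{align*}
and $r_1=1/2$ satisfies them. Yet typicality requires $\bX_3=\mathbf{Z}$, while $\bX_3$ is independent of $\mathbf{Z}$ under every code. The probability of success is at most $2^{-n}$, so $p^*$ is not achievable. The clause rules out this choice, since $T_2^0=\{2\}$ and $I(U_2;U_1,Y_2)=1$.
\end{example}

More generally, the clause costs nothing relative to the scheme of \cite{LeeChung}. The codebooks in $T_k^0$ are not consulted before node $k$ compresses. Given the decoded codewords and $\bY_k$, the codewords that node $k$ must use from them thus have pmf $q_{T_k^0}$. By (\ref{eqn:ratio}), the right-hand side of (\ref{eqn:comp}) for $\bar T_k=\emptyset$ is the conditional relative entropy between $p(u_{T_k^0}|u_{D_k},y_k)$ and $\prod_{j\in T_k^0}p(u_j|u_{A_j})$. If it is positive, these two laws differ. By the law of large numbers, the search for jointly typical codewords in \cite{LeeChung} then fails with probability tending to one for every sufficiently small typicality parameter, whatever the rates are.

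\section{Conclusion}\label{sec:conclusion}
We proved the unified coding theorem of Lee and Chung by applying the technique of Yassaee, Aref, and Gohari to an entire run of the network. With the weights (\ref{eqn:weight}), the mean weight of any candidate is the weight of the part that it shares with the true codewords. Sorting candidates by where they differ from the true indices gives the decoding inequalities, and sorting them by where they agree gives the compression inequalities. The same calculation provides a bound at every blocklength.

\end{document}
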